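# Bayesian survival analysis with random change points: a sharp Bernstein–von Mises threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study priors for right-censored data under which the log-hazard is a pure-jump Lévy process, such as step functions with Poisson change points. We determine when the Bernstein–von Mises theorem holds for the cumulative hazard. For step functions with a fixed jump law, the expected number of change points must grow faster than $\sqrt n$. For a fixed Lévy density $\nu$ such that $|x|\nu(x)$ has a limit at zero, this limit must be infinite. Above the threshold, credible bands are efficient confidence bands, uniformly over hazards that may be discontinuous, vanishing or unbounded. Below it their coverage can tend to zero. The positive result survives the addition of an arbitrary independent process to the log-hazard. Any prior can therefore be modified to give valid bands, and under the usual conditions it keeps its contraction rate for the hazard. The results extend to the Cox model.

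## 1. Introduction

A Bayesian analysis of survival data usually starts from a prior on the hazard rate and ends with a credible band for the survival curve. Castillo and van der Pas [8] showed that such bands are asymptotic confidence bands for histogram and wavelet priors. Their priors live on a dyadic grid of prescribed resolution, and their true log-hazard is Hölder continuous. They single out the number of intervals as the main choice left to the user, and ask for theory covering further priors.

The Bayesian way to avoid that choice is to make the change points random. This is the model of Arjas and Gasbarra [4], from which the dependent gamma prior of [8] is derived. It is also a basic example of reversible jump computation [10], and it remains in use [11]. We know of no theorem saying when its credible bands are valid.

We briefly review related work. Kim and Lee [16] and Kim [15] proved Bernstein–von Mises (BvM) theorems for neutral to the right priors, including the beta process [13]. They need no smoothness, but their argument uses conjugacy and their priors produce no hazard rate. Ning and Castillo [17] extended [8] to the Cox model, for log-hazards of smoothness above $1/2$. Both [8] and [17] use the multiscale method of [6] and the change of variables of [21, 7], which requires the prior to be nearly invariant under shifts. Rosa [22] gives an infinitesimal version of this condition. Adaptive priors can violate the BvM theorem [21, 7], although particular series priors combine the two properties in white noise [18, 1]. Reiss and Schmidt-Hieber [20] obtained positive and negative coverage results for compound Poisson priors in a non-regular boundary model.

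This paper makes three contributions.

1. It gives a necessary and sufficient condition for the BvM theorem in two families of Lévy priors. One of them contains the Arjas–Gasbarra prior.
2. It shows that a suitable Lévy component gives valid bands whatever the rest of the prior is. No prior mass, entropy or smoothness condition is needed.
3. It shows that this component can be added at no cost in the rate for the hazard. One prior, independent of $n$, then gives honest bands and adapts to every Hölder smoothness.

A pure-jump prior is singular with respect to its shifts by non-constant functions, so the usual change of variables does not apply directly. We instead alter the size of an existing jump, or create a jump where there is none. This bounds the posterior residuals at all scales, for fixed data and without any preliminary contraction rate. Varying jump sizes is an idea from Bismut's calculus of variations [5]. Adding an independent term to a prior to obtain a BvM theorem appears, for a single direction, in Ray and van der Vaart [19].

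Sections 2 and 3 introduce the model and the priors. Section 4 states the main results, Section 5 discusses them, and Section 6 contains the proofs.

## 2. The right-censoring model

Survival times $T_i$ are i.i.d. with hazard rate $\lambda_0$. Censoring times $C_i$ are i.i.d., independent of the $T_i$, with arbitrary law. The study ends at time $1$. The data $X$ consist of $Y_i=T_i\wedge C_i\wedge1$ and $\delta_i=1\{T_i\le C_i\wedge 1\}$ for $i\le n$, and their law is $P_0$. Put
$$N(I)=\sum_i\delta_i1\{Y_i\in I\},\qquad R(t)=\sum_i1\{Y_i\ge t\},\qquad y_0(t)=P_0(Y_1\ge t).$$
We always assume $y_0(1)>0$.

For a log-hazard $r$, write $\lambda=e^r$, $\Lambda(t)=\int_0^t\lambda$ and $S=e^{-\Lambda}$. Define two measures on $(0,1]$ by
$$A_r(dt)=e^{r(t)}R(t)\,dt,\qquad M_r=N-A_r.$$
At the truth we write $A_0$ and $M_0$. The likelihood is $L(r)=\exp\{\int r\,dN-A_r(0,1]\}$, so that
$$\log\frac{L(r+h)}{L(r)}=\int h\,dN-\int(e^h-1)\,dA_r=\int(e^h-1)\,dM_r-\int(e^h-1-h)\,dN.\tag{1}$$
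The model is dominated, so the posterior $\Pi(\cdot\mid X)$ is almost surely well defined.

For $0<\gamma\le1$ and $D>1$, let $\mathcal P(\gamma,D)$ be the set of laws satisfying

**(M)** $\quad\Lambda_0(t)-\Lambda_0(s)\le D(t-s)^\gamma$ for $s<t$, $\quad y_0(1)\ge1/D$, $\quad\Lambda_0(1)\ge1/D$.

The first condition holds, for some $\gamma$ and $D$, whenever $\lambda_0\in L^p$ with $p>1$.

Let $\hat\Lambda(t)=\int_0^tdN/R$ be the Nelson–Aalen estimator, $U_0(t)=\int_0^t d\Lambda_0/y_0$, and $W$ a Brownian motion. With $\mathcal B$ the bounded Lipschitz distance for the supremum norm, the property of interest is

**(BvM)** $\quad\mathcal B\big(\mathcal L(\sqrt n(\Lambda-\hat\Lambda)\mid X),\ \mathcal L(W\circ U_0)\big)\to0$ in $P_0$-probability.

Fix $\alpha\in(0,1)$. The *credible band* for $\Lambda$, or for $S$, is the smallest supremum-norm ball of posterior probability at least $1-\alpha$ centred at the pointwise posterior median.

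*Notation.* Throughout, $\varepsilon=n^{-1/2}$ and $|I|$ is the length of $I$. The constant $C$ may change from line to line.

## 3. Prior distributions and a first result

### 3.1. Priors on the log-hazard

We consider
$$r(t)=Z(t)+\xi+J(t),\qquad t\in[0,1],\tag{2}$$
with three independent terms.

- $Z$ is any random function with bounded paths. It may be zero, and its law may depend on $n$.
- The intercept $\xi$ has a positive continuous density $\pi$ with $\pi(x+a)\le e^{ca}\pi(x)$ for all $x$ and all $a\ge0$, where $c>0$ is fixed. Such a density is bounded. Examples are the log-gamma, Laplace and Student densities.
- $J$ is a Lévy process without Gaussian part, with Lévy density $\nu_n$ and left-continuous paths.

Two families are of particular interest.

**(L)** *Fixed Lévy priors.* Here $\nu_n=\nu$ is bounded outside each neighbourhood of $0$, and $|x|\nu(x)\to\kappa\in[0,\infty]$ as $x\to0$. Symmetric stable and normal inverse Gaussian processes have $\kappa=\infty$. Variance gamma processes have $0<\kappa<\infty$.

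**(CP)** *Step functions with Poisson change points.* Here $J$ is compound Poisson with $\nu_n=\mu_nf$. The jump density $f$ is bounded and continuous with $f(0)>0$, and $\mu_n\le n^C$. The Arjas–Gasbarra prior has $f(x)\propto\exp(ax-ae^x)$ and a log-gamma intercept.

### 3.2. A glimpse of the results

**Theorem 1.** *Let $Z=0$.*

*(i) In family* (L), (BvM) *holds at every bounded hazard if and only if $\kappa=\infty$.*

*(ii) In family* (CP), (BvM) *holds at every bounded hazard if and only if $\mu_n/\sqrt n\to\infty$.*

*When these conditions hold, the coverage of the credible bands for $\Lambda$ and $S$ tends to $1-\alpha$, uniformly over the laws in $\mathcal P(1,D)$. If $\kappa=0$, or $\mu_n=o(\sqrt n)$, the coverage tends to zero along a sequence of hazards that converges in $C^\infty[0,1]$ to a positive limit.*

In particular, the Arjas–Gasbarra prior with a fixed intensity does not give honest bands. In family (L), the condition $\kappa=\infty$ is the Hartman–Wintner condition [12] from the theory of transition densities.

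## 4. Main results

Both thresholds count the jumps of size about $n^{-1/2}$ that the prior expects. Set
$$q_n(x)=\frac{\sqrt n\,e^{-c|x|}}{(1+\sqrt n|x|)^2},\qquad \kappa_n^-=\inf_{x\neq0}\frac{\nu_n(x)}{q_n(x)},$$
$$\kappa_n^+=\max\Big\{\varepsilon\sup_{|x|>\varepsilon}\nu_n(x),\ \ \varepsilon\int_{|x|>\varepsilon}\nu_n,\ \ \varepsilon^{-1}\int_{|x|\le\varepsilon}|x|\,\nu_n(x)\,dx\Big\}.$$
Suppose $\nu$, or $f$, is bounded below by a multiple of $e^{-c|x|}$. Then $\kappa_n^-\to\infty$ whenever $\kappa=\infty$, or $\mu_n/\sqrt n\to\infty$. Another example is $\nu_n=\mu_nq_n$. This is a step function with at most $2\mu_n$ expected change points, and $\kappa_n^-=\mu_n$ may diverge arbitrarily slowly.

### 4.1. Donsker theorem and credible bands

**Theorem 2.** *Let the prior be of the form* (2), *with arbitrary $Z$.*

*(a) If $\kappa_n^-\to\infty$, then* (BvM) *holds uniformly over $\mathcal P(\gamma,D)$, for every $\gamma$ and $D$. The coverage of the credible bands for $\Lambda$ and $S$ tends to $1-\alpha$ uniformly. Their radii, multiplied by $\sqrt n$, differ by $o_P(1)$ from the $(1-\alpha)$-quantiles of $\|W\circ U_0\|_\infty$ and $\|S_0\,W\circ U_0\|_\infty$.*

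*(b) The same holds over $\mathcal P(1,D)$ if, for some $x_0\in(0,1]$ and $C_0\ge1$,*
$$\inf_{0<|x|\le x_0}\frac{\nu_n(x)}{q_n(x)}\to\infty,\qquad\int_{|x|>x_0/4}\nu_n\le n^{C_0},\qquad\Pi(\|r\|_\infty\le C_0)\ge\exp(-n^{C_0}).$$

*(c) If $\liminf\kappa_n^->0$, then $\Pi(\|\Lambda-\Lambda_0\|_\infty>K_n\varepsilon\mid X)\to0$ in probability for every $K_n\to\infty$, uniformly over $\mathcal P(\gamma,D)$.*

The radii in (a) are those of the efficient bands based on $\hat\Lambda$. Part (b) removes the condition on the tails of $\nu_n$. Its last two requirements are automatic for a prior that does not depend on $n$.

### 4.2. Necessity

**Theorem 3.** *Let $Z$ be a fixed continuous function and let $J$ be the sum of its jumps. Take $\lambda_0=e^{Z+a}$ with $a\in\mathbb R$, and fix the censoring law.*

*(a) If $\kappa_n^+$ is bounded along a subsequence, then* (BvM) *fails at $\lambda_0$. It fails already for the marginal law of $\Lambda(t)$ at some $t$.*

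*(b) If $\kappa_n^+\to0$, there is $h>0$ such that the coverage of both credible bands tends to zero under the hazards $\lambda_0(t)(1+ht/\sqrt n)$.*

Variance gamma priors sit exactly at the threshold. They contract at rate $n^{-1/2}$ by Theorem 2(c), but they violate (BvM).

### 4.3. Rates for the hazard

**Theorem 4.** *Assume $\liminf\kappa_n^->0$ and that $\lambda_0$ is bounded.*

*(a) With posterior probability tending to one in $P_0$-probability, all intervals $I$ satisfy*
$$\Big|\int_I(\lambda-\lambda_0)\Big|\le C\Big(\sqrt{\frac{|I|\log n}{n}}+\frac{\log^2n}{n}\Big).$$

*(b) Suppose also that $r_0=\log\lambda_0$ is bounded. Let $J$ be the sum of its jumps, with a fixed Lévy density such that $\int_{|x|>\delta}\nu=\delta^{-o(1)}$ as $\delta\to0$. Let $\rho_n\to0$ with $n\rho_n^2\ge n^{a}$ for some $a>0$. Assume that*

- *$P(\|Z-r_0\|_\infty\le\rho_n)\ge e^{-n\rho_n^2}$;*
- *for every $K$ there are sets $\mathcal Z_n$ of functions bounded by $n^2$, with supremum-norm $\rho_n$-entropy $O(n\rho_n^2)$ and $P(Z\notin\mathcal Z_n)\le e^{-Kn\rho_n^2}$.*

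*Then $\Pi(\|\lambda-\lambda_0\|_1>C\rho_n\mid X)\to0$ in probability, for $C$ large enough.*

Take a compactly supported wavelet basis with scaling functions of bounded variation, and project the posterior onto level $l$. By (a), the projection of $\lambda-\lambda_0$ has supremum norm at most $C(\sqrt{2^l\log n/n}+2^l\log^2n/n)$, simultaneously for all $l$. For a $\beta$-Hölder hazard and a regular enough basis, the choice $2^l\asymp(n/\log n)^{1/(2\beta+1)}$ gives the minimax rate of [8] for the projected posterior. Here the level is no longer part of the prior.

The conditions in (b) are the usual ones [9], and they involve $Z$ only. For example, take
$$\nu(x)=|x|^{-1}\log(e+1/|x|)\,e^{-|x|},$$
and let $Z$ be a random series as in [23]: a Chebyshev expansion with standard normal coefficients and degree $k$ drawn with probability proportional to $e^{-k\log k}$. Let $r_0$ be $\beta$-Hölder and $k_n=(n/\log n)^{1/(2\beta+1)}$. Jackson's theorem at degree $\lceil k_n\rceil$ gives the first condition with $\rho_n\asymp(\log n/n)^{\beta/(2\beta+1)}$. Polynomials of degree $O(k_n)$ with coefficients bounded by $n$ give the second. This single prior thus attains that rate for every $\beta>0$, and its bands are honest over every $\mathcal P(\gamma,D)$.

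### 4.4. The Cox model

Let subject $i$ have hazard $\lambda_0(t)e^{\theta_0^\top\zeta_i}$, with bounded i.i.d. covariates $\zeta_i$, and let $T_i$ and $C_i$ be independent given $\zeta_i$. Put
$$R_\theta(t)=\sum_i1\{Y_i\ge t\}e^{\theta^\top\zeta_i},\qquad s_\theta=n^{-1}E_0R_\theta,\qquad\hat\Lambda_\theta(t)=\int_0^t\frac{dN}{R_\theta}.$$
Let $\hat\theta$ maximize the partial likelihood, and assume its information matrix $I_0$ is positive definite. Give $\theta$ a prior independent of $r$, with a continuous density on a compact convex set $\Theta$. Assume that $\theta_0$ is interior to $\Theta$ and that the density is positive there.

**Theorem 5.** *Suppose $\kappa_n^-\to\infty$ and $\Lambda_0$ is Hölder continuous of some positive order. Then, in probability, the posterior of $\sqrt n(\theta-\hat\theta)$ converges in total variation to $N(0,I_0^{-1})$. Moreover, the posterior of $\sqrt n(\theta-\hat\theta,\Lambda-\hat\Lambda_{\hat\theta})$ converges in bounded Lipschitz distance to the law of*
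$$\Big(H,\ \ W\Big(\int_0^\cdot\frac{d\Lambda_0}{s_{\theta_0}}\Big)-H^\top\int_0^\cdot\nabla_\theta\log s_{\theta_0}\,d\Lambda_0\Big),$$
*where $H\sim N(0,I_0^{-1})$ is independent of $W$.*

This is the limit law of the Cox and Breslow estimators [3]. The proof shows that integrating out $r$ returns the partial likelihood, up to a factor that is asymptotically constant at scale $n^{-1/2}$. Kalbfleisch [14] found the analogous fact for diffuse gamma processes.

## 5. Discussion

The validity of a credible band is decided by the small jumps of the prior. If the prior expects boundedly many jumps of size $n^{-1/2}$, the posterior can mistake a locally flat hazard for a parametric one. If it expects many, the rest of the prior is irrelevant to first order. The two propositions behind the positive results hold for any exposure $R$, so they apply to any likelihood of multiplicative intensity form.

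Three questions remain open. Theorem 3(b) concerns a sequence of hazards, so it disproves uniform coverage rather than coverage at a fixed hazard. At the threshold we show that (BvM) fails, but we do not determine the coverage. Finally, the supremum-norm rate in Section 4.3 is for the projected posterior. We do not prove it for the posterior itself, whose draws may have narrow spikes.

## 6. Proofs

In Sections 6.1 and 6.2 the data are fixed. We assume only that $N(0,1]\le n$ and that, for some $B\ge1$,
$$N(I)\le B(n|I|^\gamma+\log n)\quad\text{for every interval }I.\tag{3}$$
The exposure $R$ is any bounded nonnegative function for which the posterior exists.

We enlarge the prior space by splitting $J$ into independent parts and by adding auxiliary variables. This does not change the posterior of $r$. A *move* is a map $r\mapsto r'$ defined on the enlarged space. Suppose that, on an event $E$, the prior law of $r'$ is at most $K$ times the prior law of $r$. Integrating $L$ against both laws gives
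$$E\big[1_E\,L(r')/L(r)\mid X\big]\le K.\tag{4}$$
The move $\xi\mapsto\xi-1$ has $K=e^c$. By (1) and Markov's inequality, the event $E_A=\{A_r(0,1]\le3n\}$ therefore satisfies
$$\Pi(E_A^c\mid X)\le e^{c+n-3n(1-1/e)}\le e^{c-n/2}.\tag{5}$$

### 6.1. A key proposition

**Proposition 1.** *Suppose $\kappa_n^-\ge\kappa>0$. There is $C=C(B,\gamma,c,\kappa)$ such that, for $1\le z\le\log n$, with posterior probability at least $1-Ce^{-z}$, every interval $I\subset(0,1]$ satisfies*
$$|M_r(I)|\le C\Big(\sqrt{n|I|^\gamma\{z+\log(1/|I|)\}}+\log^2n\Big).$$

*Proof. Step 1: knots.* Split from $J$ two independent compound Poisson processes $J_0,J_1$, each with Lévy density $\kappa q_n/2$. A *window* of level $j$ is a dyadic interval $Q=(k2^{-j},(k+1)2^{-j}]\subset(0,1]$. We attach to it the process $J_{j\bmod2}$. Its *knot* $s_Q$ is the first jump time of that process in $Q$. If there is no such jump, $s_Q$ is an auxiliary uniform point of $Q$. At each level we add two virtual windows $(-2^{-j},0]$ and $(1,1+2^{-j}]$, with knots $0$ and $1$.

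*Step 2: the cost of moving one window.* Let $0<\tau\le1$ and $a=\pm\tau+\varepsilon v$, where $v$ is an auxiliary uniform variable on $[-1,1]$. Add $a$ to the jump at $s_Q$, creating this jump if there is none. This adds $a1_{(s_Q,1]}$ to $r$.

If a jump is present, the density of its size is multiplied by at most
$$\sup_x\frac{q_n(x-a)}{q_n(x)}\le(1+\sqrt n|a|)^2e^{c|a|}.$$
If none is present, the new point has density $2^j/(2\varepsilon)$ in time and size. Relative to the empty configuration, the prior gives that one-point configuration the density $\kappa q_n(a)/2$. Adding the two cases, the law of the configuration in $Q$ after the move is at most
$$K_Q=e^{2c}(2+\sqrt n\,\tau)^2(1+2^j/\kappa)$$
times its prior law.

For the left virtual window we use only the move $\xi\mapsto\xi-\tau$, which costs $e^c$. For the right virtual window we do nothing.

*Step 3: links.* A *link* of level $j$ is a pair of distinct windows, of levels $(j,j)$ or $(j,j+1)$, that lie in a common interval of length $3\cdot2^{-j}$. There are at most $C2^j$ such links. The two windows of a link are disjoint or carry different processes. Their moves therefore act on independent variables, and their costs multiply.

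Let $I$ be the interval between the two knots. By (3),
$$N(I)\le\omega_j:=3B(n2^{-j\gamma}+\log n).$$
Take $\tau=\min\{1,\sqrt{(j+z)/\omega_j}\}$. Then $\tau^2N(I)\le j+z$ and $\sqrt n\,\tau\le\sqrt{2^j(j+z)}$. The product of the two costs is thus at most $e^{C(j+z)}$.

Move one window by $+\tau$ and the other by $-\tau$. The change in $r$ is $\sigma1_I+\eta$, where $\sigma=\pm\tau$ and $\eta$ comes from the variables $v$. These variables are independent of everything else under the posterior. Averaging over them gives $E\eta(t)=0$ and $Ee^{\eta(t)}\le1+\varepsilon^2$. By Jensen's inequality and (1), the averaged likelihood ratio on $E_A$ is at least
$$\exp\{(e^\sigma-1)M_r(I)-\tau^2N(I)-3e\}.$$

One of the two ways of assigning $\pm\tau$ to the windows gives $\sigma$ the sign of $M_r(I)$. Also $|e^\sigma-1|\ge\tau/2$. Applying (4) to both assignments,
$$E\big[1_{E_A}e^{\tau|M_r(I)|/2}\mid X\big]\le e^{C(j+z)}.$$
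For a link containing a virtual window, we use only the assignment with $\sigma=-\tau$. This gives the same bound with $-M_r(I)$ in place of $|M_r(I)|$.

Put $b_j=C'\{\sqrt{\omega_j(j+z)}+j+z\}$. For $C'$ large, Markov's inequality bounds the posterior probability of $E_A\cap\{|M_r(I)|>b_j\}$ by $e^{-2(j+z)}$. Sum over all links and use (5). With posterior probability at least $1-Ce^{-z}$, we then have $|M_r(I)|\le b_j$ for all links of real windows, and $-M_r(I)\le b_j$ for the other links.

*Step 4: chaining.* Let $j_*=\lceil\gamma^{-1}\log_2n\rceil$, so that $\omega_{j_*}\le C\log n$. Write $F(t)=M_r(0,t]$. For $t\in(0,1]$, let $s_j(t)$ be the knot of the level-$j$ window containing $t$. Then
$$|F(s_j(t))-F(s_{j+1}(t))|\le b_j.$$

The two neighbours of the level-$j_*$ window containing $t$ form a link. Its interval $I$ contains the segment between $t$ and $s_{j_*}(t)$. Hence
$$|F(t)-F(s_{j_*}(t))|\le N(I)+A_r(I)\le2\omega_{j_*}+b_{j_*}.$$

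If $|t-t'|\le2^{-j}$ with $j\le j_*$, the level-$j$ windows of $t$ and $t'$ are equal or linked. Therefore
$$|F(t)-F(t')|\le3\sum_{i=j}^{j_*}b_i+4\omega_{j_*}\le C\big(\sqrt{n2^{-j\gamma}(j+z)}+\log^2n\big).$$
Choosing the largest admissible $j$ proves the bound for intervals $(t,t']$ with $t>0$. All other intervals are monotone limits of these. ∎

### 6.2. Gaussian limits for linear functionals

We shall use the following consequence of the layer-cake formula. If $\varphi$ is nonnegative and monotone on an interval $I_0$, then
$$\Big|\int_{I_0}\varphi\,dM\Big|\le\sup_{I_0}\varphi\cdot\sup_{I\subset I_0}|M(I)|.\tag{6}$$

**Proposition 2.** *Suppose $\kappa_n^-\to\infty$. Let $\varphi_n$ be functions with uniformly bounded supremum and total variation, such that $n^{-1}\int\varphi_n^2\,dN\to\sigma^2$. Then the posterior law of $\varepsilon\int\varphi_n\,dM_r$ converges to $N(0,\sigma^2)$.*

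*Proof.* Write $\kappa=\kappa_n^-$ and $m=\lfloor\kappa^{1/5}\rfloor$. Split from $J$ a compound Poisson process $\tilde J$ with Lévy density
$$\tilde q(x)=\kappa\sqrt n\,(m+\sqrt n|x|)^{-2}e^{-c|x|}\le\kappa q_n(x).$$
Divide $(0,1]$ into $m$ equal cells. Let $E_m$ be the event that $\tilde J$ jumps in every cell.

Consider the event that a given cell contains no jump of $\tilde J$. On it, insert a jump at a uniform time in the cell, with size uniform on $[-\varepsilon,\varepsilon]$. On that range $\tilde q\ge\kappa\sqrt n\,e^{-c}/(4m^2)$, so the move costs at most $2e^cm^3/\kappa$. By Jensen's inequality, its averaged likelihood ratio is at least $e^{-3}$ on $E_A$. From (4) and (5),
$$\Pi(E_m^c\mid X)\le Cm^4/\kappa+e^{c-n/2}\to0.$$

On $E_m$, let $s_1<\dots<s_m$ be the first jump times in the cells, and put $s_{m+1}=1$. Let $\psi$ equal $0$ on $(0,s_1]$ and $\varphi_n(s_k)$ on $(s_k,s_{k+1}]$. Fix $t\in\mathbb R$ and set $h=\log(1+t\varepsilon\psi)$. This step function jumps only at the $s_k$, and its total variation is $O(\varepsilon)$.

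Add the jumps of $h$ to the corresponding jumps of $\tilde J$. This is a bijection of $E_m$ that preserves the jump times and sends $r$ to $r+h$. The function $\log\tilde q$ has Lipschitz constant $2\sqrt n/m+c$. The bijection therefore changes the prior density by a factor $1+o(1)$, uniformly, and so
$$E\big[1_{E_m}L(r+h)/L(r)\mid X\big]\to1.$$

Every interval $(s_k,s_{k+1}]$, and also $(0,s_1]$, has length at most $2/m$. By (3) and the bound on the variation, $n^{-1}\int\psi^2\,dN\to\sigma^2$, uniformly in the $s_k$. Identity (1) now gives
$$\log\frac{L(r+h)}{L(r)}=t\varepsilon\int\psi\,dM_r-\frac{t^2\sigma^2}2+o(1),$$
again uniformly. Thus, given $E_m$, the posterior Laplace transform of $\varepsilon\int\psi\,dM_r$ converges to $e^{t^2\sigma^2/2}$ for every $t$. This variable is therefore asymptotically $N(0,\sigma^2)$.

Finally, apply (6) to the Jordan decomposition of $\varphi_n-\psi$ on each interval:
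$$\varepsilon\Big|\int(\varphi_n-\psi)\,dM_r\Big|\le C\varepsilon\sup_{|I|\le2/m}|M_r(I)|.$$
The right side tends to zero in posterior probability by Proposition 1. ∎

### 6.3. Proof of Theorem 2

*Parts (a) and (c).* The count $N(I)$ is binomial with mean at most $nD|I|^\gamma$. Chernoff's bound and a union bound over dyadic intervals of length at least $n^{-1/\gamma}/2$ show that (3) holds with probability tending to one, for some $B=B(\gamma,D)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $R/n$ and $N(0,\cdot]/n$ are uniformly close to their means. It follows that $R(1)\ge n/(2D)$ with probability tending to one, and that
$$\hat U:=n\int_0^\cdot\frac{dN}{R^2}$$
is uniformly close to $U_0$. All of this is uniform over $\mathcal P(\gamma,D)$.

The functions $\Lambda_0$ and $U_0$ range over equicontinuous families. By passing to subsequences, it suffices to treat sequences of laws along which both converge uniformly, with $U_0\to U$. We may also fix data sets that satisfy the above properties with $\hat U\to U$.

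We have $\hat\Lambda-\Lambda=\int_0^\cdot dM_r/R$, and $n/R$ is monotone and bounded. By (6) and Proposition 1, the process $\sqrt n(\Lambda-\hat\Lambda)$ is bounded and asymptotically equicontinuous under the posterior. This uses only $\liminf\kappa_n^->0$.

Next, apply Proposition 2 to $\varphi_n=(n/R)\sum_ia_i1_{(0,t_i]}$. The limiting variance is $\sum_{i,j}a_ia_jU(t_i\wedge t_j)$. So the finite-dimensional laws converge to those of $W\circ U$, and (BvM) follows [24, Theorems 1.5.4 and 1.12.4].

Under the sampling law, $\sqrt n(\hat\Lambda-\Lambda_0)$ agrees, on $\{R(1)>0\}$, with a martingale. Its predictable variation tends to $U$ and its jumps are $O_P(\varepsilon)$. It converges to $W\circ U$ by Rebolledo's theorem [2, Theorem II.5.1]. Together with the posterior bound above, this proves (c).

The variances $U(t)$ are bounded. So (BvM) implies that the posterior median is within $o_P(\varepsilon)$ of $\hat\Lambda$, uniformly in $t$. Since $U(1)>0$, the variable $\|W\circ U\|_\infty$ has a continuous distribution function that is strictly increasing on $(0,\infty)$. The claims about radius and coverage for $\Lambda$ follow. Those for $S$ follow by linearizing $e^{-\Lambda}$.

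*Part (b).* Let $p=2C_0+8$. In the definitions of $J_0$, $J_1$ and $\tilde J$, replace the exponent $2$ by $p$ and restrict the Lévy densities to $|x|\le x_0$. Let $\kappa$ be the diverging infimum in the hypothesis. Let $E'$ be the event that the split-off processes have no jump exceeding $x_0/4$ in absolute value. We first show that $\Pi(E'\mid X)\to1$.

The prior probability that $J$ has more than $n^{C_0+2}$ jumps exceeding $x_0/4$ is at most $\exp(-n^{C_0+2})$ for large $n$. For every set $V$,
$$E_0\int_V\frac{L(r)}{L(r_0)}\,d\Pi\le\Pi(V).$$
Also $L(r_0)\le D^n$ and $\int L\,d\Pi\ge\exp(-n^{C_0}-Cn)$. Hence the posterior probability of so many jumps tends to zero.

Given the path of $J$, its jumps are assigned to the split-off processes independently of the data. A jump exceeding $x_0/4$ is assigned to one of them with probability at most $(\sqrt n\,x_0/4)^{2-p}$. Hence $\Pi(E'\mid X)\to1$, uniformly.

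In Proposition 1, cap $\tau$ at $x_0/4$ and apply (4) on $E'$. All moved jumps stay in $[-x_0,x_0]$. The cost bound then holds with exponent $p$, and only the constants change.

In Proposition 2, take $m=\lfloor\kappa^{1/(p+3)}\rfloor$. Intersect $E_m$ with the event that the $m$ selected jumps are at most $x_0/2$ in absolute value. For large $n$, both this intersection and its image under the bijection contain $E_m\cap E'$. Both thus have posterior probability tending to one. The rest of the proof is unchanged. ∎

### 6.4. Proof of Theorem 3

We begin with a testing bound. Let $r_0$ be bounded, $c_0=y_0(1)/2$ and $b=c_0\inf\lambda_0/8$. Write $P_r$ for the law of the data under log-hazard $r$.

**Lemma 1.** *Let $g$ take values in $[-1,1]$ and lie pointwise between $0$ and $u=r-r_0$. Then*
$$P_r\Big(R(1)\ge c_0n,\ \Big|\int g\,dM_0\Big|\le bn\|g\|_2^2\Big)\le e^{-bn\|g\|_2^2/2}.$$

*Proof.* The ratio $L(r-g/2)/L(r)$ has $P_r$-mean one. By (1), its logarithm is
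$$-\tfrac12\int g\,dM_0+\int\{-g/2-(e^{-g/2}-1)e^u\}\,dA_0.$$
Put $s=|g|/2$. Where $g>0$, the second integrand is at least $e^{2s}-e^s-s\ge s^2$. Where $g<0$, it is at least $s-e^{-s}+e^{-2s}\ge s^2/2$. On the stated event, the logarithm is therefore at least $bn\|g\|_2^2/2$. Apply Markov's inequality. ∎

We turn to the theorem, and work along indices with $\kappa:=\kappa_n^+\le\bar\kappa$.

*Step 1: a good event.* Let $G$ be the event on which

- $R(1)\ge c_0n$;
- $\sup_t|M_0(0,t]|\le K\sqrt n$;
- $|M_0(Q)|\le K\sqrt n\,|Q|^{1/3}$ for all dyadic $Q$ with $|Q|\ge1/n$.

For $K\ge1$, Bernstein's inequality shows that the last bound fails for a given $Q$ with probability at most $2\exp(-c'K|Q|^{-1/6})$. Together with Doob's inequality, this makes $\liminf P_0(G)$ arbitrarily close to one for $K$ large.

Call a jump *large* if it exceeds $\varepsilon$ in absolute value. The number $k$ of large jumps is Poisson with mean $m\le\kappa\sqrt n$. Let $\varepsilon v$ be the total variation of the remaining jumps. The definition of $\kappa_n^+$ gives
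$$Ev\le\kappa,\qquad Ee^{sv}\le\exp\{\kappa(e^s-1)\}\quad(s>0).\tag{7}$$
The large jumps cut $(0,1]$ into intervals of lengths $w_0,\dots,w_k$. On the $i$th interval $|u-a_i|\le\varepsilon v$, where $a_0=\xi-a$ and $a_i-a_{i-1}$ is the $i$th large jump.

*Step 2: a product bound.* Put $d_i=\min\{(|a_i|-\varepsilon v)_+,1\}$ and $K_1=4K/b+4$. Call $i$ *active* if $d_i\ge K_1\varepsilon w_i^{-2/3}$. An active interval contains a dyadic interval $Q_i$ with $|Q_i|\ge w_i/4\ge1/n$.

Set $g=\sum_{i\text{ active}}\operatorname{sign}(a_i)\,d_i1_{Q_i}$. On $G$,
$$\Big|\int g\,dM_0\Big|\le\frac K{K_1}\,n\sum_{i\text{ active}}w_id_i^2\le bn\|g\|_2^2.$$
Lemma 1 now yields
$$E_0\big[1_GL(r)/L(r_0)\big]=P_r(G)\le\prod_{i=0}^k\phi_{w_i}(a_i).$$
Here $\phi_{w_i}(a_i)=\exp(-bnw_id_i^2/8)$ if $i$ is active, and $\phi_{w_i}(a_i)=1$ otherwise.

*Step 3: integrating the levels.* Let $\chi$ be a measure whose density and total mass are both at most $\vartheta\sqrt n$. We claim that, for all $a'$ and all $w\le1$,
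$$\int\phi_w(a'+x)\,\chi(dx)\le\vartheta f_v(w),\qquad f_v(w):=C_1(v+w^{-2/3}).\tag{8}$$
If $K_1\varepsilon w^{-2/3}>1$, the bound on the total mass suffices. Otherwise there are three contributions:

- inactive levels contribute at most $2\vartheta(v+K_1w^{-2/3})$;
- active levels with $d<1$ contribute at most $C\vartheta w^{-1/2}$, by a Gaussian integral;
- levels with $d=1$ contribute at most $\vartheta\sqrt n\,e^{-bnw/8}\le C\vartheta w^{-1/2}$.

This proves (8).

Apply (8) successively to the large jumps, starting from the last, with $\vartheta=\kappa$. Then apply it to $\xi$, with $\vartheta=C\varepsilon$. Given the small jumps, configurations with $k$ large jumps contribute to $E_0[1_G\int L(r)/L(r_0)\,d\Pi]$ at most
$$Ce^{-m}\varepsilon\,\kappa^kf_v^{*(k+1)}(1),$$
where the star denotes convolution on $(0,\infty)$.

One of the $k+1$ lengths is at least $1/(k+1)$. Hence, for every $s>0$,
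$$f_v^{*(k+1)}(1)\le(k+1)\,C_1(v+k+1)\,e^s\Big(\int_0^\infty e^{-sw}f_v(w)\,dw\Big)^k.$$
The last integral is at most $C_1(v/s+3s^{-1/3})$. This is at most $1/(2\bar\kappa)$ when $s=C_2(1+v)$ with $C_2$ large. The contribution of $k$ large jumps is therefore at most
$$Ce^{-m}\varepsilon\,(\kappa/\bar\kappa)^k(k+1)^22^{-k}e^{(C_2+1)v}.\tag{9}$$
By (7) and (9), the total is $O(e^{-m}\varepsilon)$. If $\kappa\to0$, the part coming from $\{k\ge1\}\cup\{v>1\}$ is $o(e^{-m}\varepsilon)$.

*Step 4: a matching lower bound.* The set
$$V_n=\{k=0,\ v\le2\bar\kappa,\ |\xi-a|\le\varepsilon\}$$
has prior probability at least a constant times $e^{-m}\varepsilon$. On it, the supremum and the variation of $u$ are $O(\varepsilon)$. Integration by parts then shows that, on $G$,
$$\log\frac{L(r)}{L(r_0)}=\int u\,dM_0-\int(e^u-1-u)\,dA_0\ge-C.$$
Combine this with Step 3 and Markov's inequality. There is $p_0>0$ such that $\Pi(V_n\mid X)\ge p_0$ with $P_0$-probability at least $1/2$, for all large $n$. If $\kappa\to0$, we also obtain
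$$\Pi(\|J\|_\infty\le\varepsilon\mid X)\to1\quad\text{in }P_0\text{-probability}.\tag{10}$$

*Part (a).* On $V_n$ we have $\sqrt n\,|\Lambda(t)-\Lambda_0(t)|\le C_3t$. So, with $P_0$-probability at least $1/2$, the posterior of $\sqrt n(\Lambda-\hat\Lambda)(t)$ gives mass at least $p_0$ to an interval of length $2C_3t$. The law $N(0,U_0(t))$ has variance at least $t\inf\lambda_0$. It therefore gives mass $O(\sqrt t)$ to every interval of length $4C_3t$. For small fixed $t$, the bounded Lipschitz distance between the two laws stays away from zero.

*Part (b).* Write $\bar N=N(0,1]$. With probability tending to one, $\bar N$ and $R(1)$ are both of order $n$. Given $J$, the posterior law of $A=A_r(0,1]$ is the $\mathrm{Gamma}(\bar N,1)$ law, reweighted by
$$\pi\Big(\log A-\log\int e^{Z+J}R\Big).$$
This weight is bounded above. When $\|J\|_\infty\le\varepsilon$, it is also bounded below on $\{|A/\bar N-1|\le1/2\}$. By Chebyshev's inequality, $|A-\bar N|\le T\sqrt n$ with conditional posterior probability at least $1-C/T^2$.

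Put $\tilde\Lambda(t)=\bar N\int_0^te^Z\big/\int e^ZR$. On $\{\|J\|_\infty\le\varepsilon\}$,
$$\Lambda/\tilde\Lambda=(A/\bar N)(1+O(\varepsilon)).$$
By (10), there is a constant $T'$ such that, with $P_0$-probability tending to one,
$$\Pi(\|\Lambda-\tilde\Lambda\|_\infty\le T'\varepsilon\mid X)>\max(1/2,1-\alpha).$$
On this event, the credible band lies within $3T'\varepsilon$ of $\tilde\Lambda$, which is a multiple of $\Lambda_0$.

For each fixed $h$, the laws under $\lambda_0(t)(1+h\varepsilon t)$ are contiguous to $P_0$, by local asymptotic normality. So the same event has probability tending to one under them, with the same $T'$. Their cumulative hazards are at distance $h\varepsilon d$ from the line $\mathbb R\Lambda_0$. Here $d>0$ is the distance of $\int_0^\cdot t\lambda_0(t)\,dt$ from that line. For $h>3T'/d$, the band misses the truth with probability tending to one.

The same argument applies to $S$, with a larger $h$, because $x\mapsto e^{-x}$ is bi-Lipschitz on bounded sets. ∎

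### 6.5. Proof of Theorem 1

Consider family (L). Since $q_n(x)\le1/(4|x|)$, and $q_n\to0$ uniformly outside each neighbourhood of $0$, Theorem 2(b) applies when $\kappa=\infty$. If $\kappa<\infty$, then $J$ is a linear drift plus the sum of its jumps, and $\limsup\kappa_n^+\le2\kappa$. Apply Theorem 3 with the drift as $Z$.

In family (CP), $\kappa_n^+\le C\mu_n/\sqrt n$. Near the origin, $\nu_n/q_n\ge f(0)\mu_n/(2\sqrt n)$. Moreover, $J=0$ with probability $e^{-\mu_n}$. Theorems 2(b) and 3 give the result. ∎

### 6.6. Proof of Theorem 4

*Part (a).* Proposition 1, with $\gamma=1$ and $z=\log n$, gives
$$|M_r(I)|\le C\big(\sqrt{n|I|\log n}+\log^2n\big)\quad\text{for all }I.$$
The same bound holds for $M_0$. To see this, use Bernstein's inequality for intervals with endpoints in $n^{-1}\mathbb Z$, and (3) for the end pieces. Since $\int_I(\lambda-\lambda_0)=\int_I(dM_0-dM_r)/R$, the claim follows from (6).

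*Part (b).* Write $\rho=\rho_n$. Let $V$ be the total variation of the jumps of size at most $n^{-2}$. The other jumps have expected number $n^{o(1)}$, and $\log Ee^{n^2V}\le n^{o(1)}$. Consequently,
$$\Pi(\|r-r_0\|_\infty\le3\rho)\ge e^{-2n\rho^2}.$$
Apply Jensen's inequality to the prior restricted to this set, and then Chebyshev's inequality. With probability tending to one,
$$\int L(r)/L(r_0)\,d\Pi\ge e^{-C_4n\rho^2}.\tag{11}$$

Let $\mathcal S_n$ be the set on which $Z\in\mathcal Z_n$, $V\le\rho$, and at most $k_n=Kn\rho^2/\log n$ jumps exceed $n^{-2}$. For $K$ large, the Poisson tail bound gives $\Pi(\mathcal S_n^c)\le e^{-(C_4+1)n\rho^2}$. By (11), $\mathcal S_n^c$ has negligible posterior probability.

To each element of $\mathcal S_n$ we attach a function $g$, as follows.

1. Divide $(0,1]$ into $n^2$ equal cells, and mark the cells containing a jump larger than $n^{-2}$.
2. Replace $Z$ by an element of a $2\rho$-net of $\mathcal Z_n$.
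3. Between marked cells, $\xi$ plus the sum of the larger jumps is constant. Round this constant to $\rho\mathbb Z$ and clip it to $[-3n^2,3n^2]$.
4. Let $\tilde u$ be the resulting approximation of $u=r-r_0$. Set $g=\operatorname{sign}(\tilde u)\min\{(|\tilde u|-4\rho)_+,1\}$ off the marked cells, and $g=0$ on them.

Then $g$ lies between $0$ and $u$, and $\min(|u|,1)\le|g|+8\rho$ off the marked cells. The number of possible functions $g$ is $\exp\{O(n\rho^2)\}$.

Fix $K'$ large. By Bernstein's inequality and a union bound, the following event has probability tending to one: $R(1)\ge c_0n$, and $|\int g\,dM_0|\le bn\|g\|_2^2$ for all these $g$ with $\|g\|_2\ge K'\rho$. Lemma 1 and (11) then show that $\|g\|_2<K'\rho$ with posterior probability tending to one.

The marked cells have total length $o(\rho)$. Hence
$$\int(\lambda_0-\lambda)_+\le\|\lambda_0\|_\infty\int\min(|u|,1)\le C\rho.$$
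Finally,
$$\|\lambda-\lambda_0\|_1=2\int(\lambda_0-\lambda)_++\Lambda(1)-\Lambda_0(1),$$
and the last difference is $o(\rho)$ by Theorem 2(c). ∎

### 6.7. Proof of Theorem 5

We work with data sequences for which (3) holds, the risk-set averages converge uniformly, and $\hat\theta\to\theta_0$. These properties hold almost surely. With $\mathrm{PL}$ the partial likelihood, the marginal likelihood of $\theta$ is $\mathrm{PL}(\theta)\,m(\theta)$, where
$$m(\theta)=\int\exp\Big\{\int(r+\log R_\theta)\,dN-\int e^rR_\theta\,dt\Big\}\,d\Pi(r).$$
Given $\theta$, the posterior of $r$ is that of Section 6.1 with exposure $R_\theta$.

Take any sequences $\theta,\theta'\in\Theta$ with $|\theta-\theta'|=O(\varepsilon)$, and put $\varphi=R_{\theta'}/R_\theta-1$. By (1),
$$\frac{m(\theta')}{m(\theta)}=E\Big[\exp\Big\{\int\varphi\,dM_r-\int(\varphi-\log(1+\varphi))\,dN\Big\}\ \Big|\ X,\theta\Big].$$
The function $\sqrt n\,\varphi$ has bounded supremum and variation. Along a subsequence, $\int\varphi^2\,dN\to\sigma^2$. By Proposition 2, the exponent then converges in law to $N(-\sigma^2/2,\sigma^2)$. Fatou's lemma gives $\liminf m(\theta')/m(\theta)\ge1$.

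Exchanging $\theta$ and $\theta'$ shows that the ratio tends to one. Since the sequences were arbitrary, the convergence is uniform. Taking steps of length $\varepsilon$ along segments of $\Theta$, we get, for large $n$,
$$m(\hat\theta+\varepsilon h)/m(\hat\theta)\le2^{1+|h|}.$$

The matrix $-n^{-1}\nabla^2\log\mathrm{PL}$ converges uniformly on $\Theta$ to a continuous limit, which equals $I_0$ at $\theta_0$ [3]. This limit is positive definite throughout $\Theta$, because the weights $e^{\theta^\top\zeta}$ are uniformly comparable. Hence $\mathrm{PL}(\hat\theta+\varepsilon h)/\mathrm{PL}(\hat\theta)$ converges to $e^{-h^\top I_0h/2}$ and is bounded by $e^{-c'|h|^2}$. Dominated convergence proves the claim for $\theta$.

Now condition on $\theta=\hat\theta+\varepsilon h$ with $h$ bounded. The argument of Section 6.3, with $R_\theta$ in place of $R$, shows that $\sqrt n(\Lambda-\hat\Lambda_\theta)$ converges to $W(\int_0^\cdot d\Lambda_0/s_{\theta_0})$. The convergence is uniform in $h$, and the limit does not depend on $h$. A Taylor expansion gives, uniformly,
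$$\sqrt n(\hat\Lambda_\theta-\hat\Lambda_{\hat\theta})\to-h^\top\int_0^\cdot\nabla_\theta\log s_{\theta_0}\,d\Lambda_0.$$
Integrating over the posterior of $h$ completes the proof. ∎
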